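# Violation of the Stokes–Einstein law beyond every fractional power in a Frustrated Lattice Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Stokes–Einstein law fails in the three-dimensional frustrated lattice gas. At large chemical potential the mean density relaxation time is super-Arrhenius, while the diffusivity is at worst Arrhenius, so no fractional law relates them. If the relaxation time is defined by a threshold, any fractional exponent must tend to zero with the threshold.

---

In an ordinary liquid the particle diffusivity $D$ is roughly inversely proportional to the structural relaxation time $\tau$. Near the glass transition this Stokes–Einstein (SE) relation breaks down, and data are often fitted by a fractional law $D^{-1}\sim\tau^{\xi}$ with $\xi<1$. The usual explanation is that $D$ samples fast regions and $\tau$ slow ones [1]. Proofs in microscopic models are scarce. Fractional exponents were reported for kinetically constrained models [2], but Blondel and Toninelli [3] showed that asymptotically $\xi=1$ in the East model. They also showed that the one-spin facilitated model has $\xi<1$ only in one dimension.

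We address the question in the frustrated lattice gas of Nicodemi and Coniglio [4,5],
$$\beta\mathcal H=-J\sum_{\langle xy\rangle}(\epsilon_{xy}S_xS_y-1)n_xn_y-\mu\sum_x n_x .\tag{1}$$
Here $n_x=0,1$, $S_x=\pm1$, the quenched couplings $\epsilon_{xy}$ are independent fair signs, and $\mu\ge0$ acts as an inverse temperature. We take $J=\infty$, the limit studied in [5], on a periodic cubic lattice of even side $L$. A configuration $\sigma_x=n_xS_x\in\{0,\pm1\}$ is *allowed* if $\epsilon_{xy}\sigma_x\sigma_y\ne-1$ on every bond. Allowed configurations with $N$ particles have probability $\pi(\sigma)\propto e^{\mu N}$. Keeping spins on the empty sites would shift $\mu$ by $\ln 2$.

The simulations of [5] suggested $\xi\approx0.3$ at high density, with an Arrhenius relaxation time. Later numerical work [6,7] examined the glassy regime further. In particular, de Candia and Coniglio [7] found an Arrhenius diffusivity with no anomaly at the spin glass transition. To our knowledge the SE violation in this model has not been proved.

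We use a continuous-time dynamics started from $\pi$. A particle may reverse its spin, or hop to an empty neighboring site and take either spin there, as in [6]. Each such move has rate one if it leads to an allowed configuration. The dynamics conserves $N$ and is reversible.

Our results give the following picture. As $\mu\to\infty$, the mean relaxation times of a density mode and of the density self-overlap obey
$$\bar\tau_k\ge e^{c\mu^{3/2}},\qquad \bar\tau_Q\ge e^{c\mu^{3}},\qquad\text{whereas}\qquad D\ge c\,e^{-A\mu}.\tag{2}$$
Hence $D\bar\tau^{\,\xi}\to\infty$ for **every** $\xi>0$. The SE law also fails for the time at which correlations fall to a small fixed threshold $\theta$, and any fractional exponent tends to zero with $\theta$. The cause is an unbounded hierarchy of activation energies, each level of which keeps a positive share of the density fluctuations as $\mu\to\infty$.

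The idea that rare, nearly unfrustrated regions slow a spin glass is due to Randeria, Sethna and Palmer [8]; see [9] for variational and rigorous treatments of spin autocorrelations. We need regions with three further properties: they must be visible in the density, their weight must survive as $\mu\to\infty$, and their contributions to a given Fourier mode must not cancel. For $D$ we adapt Spohn's variational method [10] and the mobile vacancy clusters used for kinetically constrained gases [11].

We begin with the density relaxation. Brackets denote the thermal average and an overbar the disorder average. For $k\in(-\pi,\pi]^3$ let $\rho_k=\sum_{x\in\{1,\dots,L\}^3}e^{ik\cdot x}n_x$, and define
$$F_k(t)=L^{-3}\,\overline{\langle\rho_k(t)\rho_{-k}(0)\rangle-|\langle\rho_k\rangle|^2},\qquad Q(t)=\overline{\langle n_x(t)n_x(0)\rangle-\langle n_x\rangle^2}.$$
Both are nonnegative and nonincreasing. The self-overlap $Q$ is the average of $F_k$ over $k$, and $Q\le1/4$. Put
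$$\kappa(k)=\max_{i\ne j}|\cos(k_i/2)\sin(k_j/2)| .$$
This vanishes only at $k=0$ and $k=(\pi,\pi,\pi)$. For the axial modes $k=(q,0,0)$ of [5] it equals $|\sin(q/2)|$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

**Theorem 1.** *Let $\mu\ge C$ and $E\ge1$. For all sufficiently large $L$,*
$$Q(e^{E\mu})\ge e^{-CE^{3/2}}\qquad\text{if }E\le e^{\mu/4},\tag{3}$$
$$F_k(e^{E\mu})\ge\kappa(k)^2e^{-CE^{3}}\qquad\text{if }E\le c\sqrt\mu\ \text{ and }\ \mu\ge C|\ln\kappa(k)|.\tag{4}$$

The essential point is that the right-hand sides do not depend on $\mu$. The proof uses a cell with two families of exactly degenerate densest packings, separated by a large barrier.

Let $\ell$ be even and larger than a suitable absolute constant. The cell is $V=\{1-\ell,\dots,2\ell\}^3$ and its core is $B=\{1,\dots,\ell\}^3$. Call the bonds from $B$ to $V\setminus B$ *rungs*. A site of $B$ is a *face site* if it has one rung, and a *ridge site* if it has two or three. Tile the face sites of each face by parallel dominoes, using perpendicular directions on opposite faces. There are $M_0=3(\ell-2)^2$ dominoes. A *design* is a choice of couplings inside $V$ such that:

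- the two rungs of each domino have opposite signs;
- two chosen rungs of each ridge site have opposite signs;
- all other bonds are positive.

Each of these pairs of rungs lies on a plaquette with exactly one negative bond. Such a plaquette cannot be fully occupied. These $M\le3\ell^2$ plaquettes share no sites, because the nearest-point projection onto $B$ sends each into its own domino or ridge site.

A *pattern* is an allowed configuration of $V$ alone. It has $M+m$ vacancies, with *excess* $m\ge0$. At most $m$ vacancies lie off the plaquettes, and at most $m$ plaquettes have more than one vacancy.

Patterns with $m=0$ are *ground patterns*. In a ground pattern the connected sets
$$B^\circ=\{2,\dots,\ell-1\}^3,\qquad U=V\setminus\{0,\dots,\ell+1\}^3$$
are full, so they carry constant spins $s$ and $s'$. All four pairs $(s,s')$ occur. To see this, give $B$ the spin $s$ and $V\setminus B$ the spin $s'$, then empty the ridge sites and the inner end of each domino rung with $\epsilon=-ss'$.

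The density detects the relative sign $ss'$ through
$$\phi=\sum_{\text{domino rungs }\langle xy\rangle}\epsilon_{xy}(n_x+n_y).$$
Set $g=1$ if $\phi\ge0$ and $g=-1$ otherwise.

**Lemma 1.** *Ground patterns have $\phi=ss'M_0$. Every pattern has $|\phi|\ge M_0-Cm$.*

*Proof.* Prolong each domino rung by one step at both ends. This gives a *guard* site in $B^\circ$ and one in $U$. Suppose a domino has both inner guards of spin $s$, both outer guards of spin $s'$, and exactly one vacancy on its plaquette. The vacancy must then lie on the rung with $\epsilon=-ss'$, so the domino contributes $ss'$ to $\phi$. This proves the first claim.

For the second, let $G$ be $B^\circ$ or $U$, and put $v=\sum_{\langle xy\rangle\subset G}|\sigma_x-\sigma_y|$. Only bonds touching a vacancy contribute, so $v\le6m$.

In a box with sides at most $3\ell$, join each pair of sites by changing the coordinates in turn. Each bond is used by at most $C\ell^4$ pairs. For $G=B^\circ$ this gives
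$$\sum_{x,y\in G}|\sigma_x-\sigma_y|\le C\ell^4v .$$
The set $U$ is a union of six slabs, and any two non-opposite slabs share at least $c\ell^3$ sites. Averaging the triangle inequality over these overlaps gives the same bound for $U$. Choosing the best $y$, we find $s_G\in\{0,\pm1\}$ with $\sum_{x\in G}|\sigma_x-s_G|\le C\ell v$.

From each guard $z$ draw a segment of $\ell/2$ sites into $G$, normal to the face. Then $|\sigma_z-s_G|$ is at most the variation of $\sigma$ along the segment plus the mean of $|\sigma_x-s_G|$ on it. Each site lies on at most six segments. Summing, we find that at most $Cm$ guards differ from $s_G$.

If $s_G=0$ for either set, then $m\ge cM_0$ and the claim is trivial. Otherwise all but $Cm$ dominoes contribute $s_{B^\circ}s_U$, and each of the others contributes at most 2 in modulus. ∎

The surrounding glass might favor patterns with a large excess. We prevent this by matching the $54\ell^2$ couplings that leave $V$ to the exterior. Let $\nu$ be the Gibbs measure of the lattice with $V$ deleted. Fix a design. Call $V$ *good* if it carries this design and the $\nu$-probability of being compatible with spin $+1$ on the whole surface of $V$ is at least $2^{-54\ell^2}$.

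**Lemma 2.** *A cell is good with probability at least $e^{-C\ell^3}$. If it is good, $\mu\ge C$ and $\ell\le e^{\mu/7}$, then all ground patterns have the same probability $p_0$, and*
$$p_0\ge e^{-55\ell^2},\qquad \pi(m\ge r)\le e^{55\ell^2-\mu r/2}.\tag{5}$$

*Proof.* The measure $\nu$ does not depend on the couplings touching $V$. Any exterior configuration is compatible with the $+1$ surface for a fraction at least $2^{-54\ell^2}$ of the choices of outgoing couplings. By averaging, at least one choice meets the condition, whatever the exterior couplings. Only $C\ell^3$ couplings need be prescribed, which proves the first claim.

The probability of a pattern is proportional to $e^{-\mu m}$ times the $\nu$-probability of compatibility with it. Ground patterns have a uniform surface, and $\nu$ is invariant under global spin reversal, so they are equiprobable. In a good cell any pattern therefore has probability at most $2^{54\ell^2}e^{-\mu m}p_0$.

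At excess $m$ there are at most $4^M|V|^m$ vacancy sets. Each leaves at most $6(M+m)$ occupied components, and each component has at most two spin assignments. So there are at most $2^{8M}(1728\ell^3)^m$ patterns. Since $1728\ell^3\le e^{\mu/2}$, summation gives $\pi(m\ge r)\le p_0e^{55\ell^2-\mu r/2}$. Taking $r=0$ gives the first bound in (5), and $p_0\le1$ gives the second. ∎

Let $P_t=e^{t\mathcal L}$ be the evolution operator, let $(h,f)=\langle h^*f\rangle$, and let
$$\mathcal E(f)=(f,-\mathcal Lf)=\tfrac12\sum_{\sigma\to\sigma'}\pi(\sigma)|f(\sigma')-f(\sigma)|^2 .$$
As operators, $P_t^2\le P_t$ and $0\le1-P_t\le-t\mathcal L$. The Cauchy–Schwarz inequality then gives
$$|(h,P_tf)|\le\|h\|\,(f,P_tf)^{1/2},\qquad |(h,(1-P_t)f)|\le t\sqrt{\mathcal E(h)\mathcal E(f)}.\tag{6}$$

A move changes $\phi$ by at most 2, and at most $C\ell^2$ moves can change it. By Lemma 1, $g$ can change only when $m\ge c\ell^2$. Under the hypotheses of Lemma 2, with $\mu\ge C$, we thus have
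$$\mathcal E(\phi)\le C\ell^2,\qquad \mathcal E(g)\le e^{-c\mu\ell^2}.\tag{7}$$

*Proof of (3).* Take a good cell and put $f=\phi-\langle\phi\rangle$. For two independent replicas, $(g,f)$ is the mean of $\frac12(\phi-\phi')(g-g')$, which is never negative. Keeping two ground patterns with opposite $g$, we get $(g,f)\ge e^{-110\ell^2}$.

Let $t=e^{E\mu}$, and take $\ell$ to be a sufficiently large constant multiple of $\sqrt E$, rounded to an even integer. Then $\ell\le e^{\mu/7}$, and (6) and (7) give
$$(g,P_tf)\ge e^{-110\ell^2}-e^{-c\mu\ell^2}\ge\tfrac12e^{-110\ell^2}.\tag{8}$$
Hence $(f,P_tf)\ge e^{-C\ell^2}$.

Now $f$ is a signed sum of $4M_0$ variables $\delta n_x=n_x-\langle n_x\rangle$. Since $P_t\ge0$,
$$(f,P_tf)\le4M_0\sum_x(\delta n_x,P_t\,\delta n_x),$$
where the sum runs over these sites. The right side is nonnegative for all couplings. Averaging over the disorder and using Lemma 2 gives $(4M_0)^2Q(t)\ge e^{-C\ell^3}$, which implies (3). ∎

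*Proof of (4).* Now take $\ell$ to be a large constant multiple of $E$, again even. By the restriction on $E$, we may assume that $\ell^2/\mu$ is smaller than any fixed constant we need. Then (5) gives $\pi(m\ge r)\le e^{-\mu r/4}$ for $r\ge1$. In a good cell let $\tilde g$ be the conditional mean of $g$ given the configuration outside $V$, and put $h=g-\tilde g$.

*Step 1: $h$ is slow.* We use a replica exchange in the spirit of [12]. For independent replicas $\sigma,\sigma'$,
$$\operatorname{Var}\tilde g=\tfrac12\big\langle(g-g')(\tilde g-\tilde g')\big\rangle .$$
The set $U$ consists of $\ell-1$ concentric cubic surfaces. Suppose one of them is full in both replicas, and take the outermost such surface. Each replica has a constant spin on it. Exchange the two configurations inside it, reversing all exchanged spins if the two surface spins differ.

This is a weight-preserving involution. It swaps $g$ and $g'$ and fixes $\tilde g$ and $\tilde g'$, so these pairs contribute zero. In every other pair, one replica has $m\ge\ell/2$. Therefore
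$$\operatorname{Var}\tilde g\le4e^{-\mu\ell/8}.\tag{9}$$
Since $\tilde g$ depends only on the sites adjacent to $V$, we have $\mathcal E(\tilde g)\le C\ell^2\operatorname{Var}\tilde g$. With (7) this yields $\mathcal E(h)\le e^{-c\mu\ell}$.

*Step 2: $h$ couples to $\rho_k$.* The function $h$ is orthogonal to every function of the exterior. So only the part $\rho_k^V$ of $\rho_k$ inside $V$ contributes to $(h,\rho_k)$. By (9) and the bound on $\pi(m\ge1)$,
$$(h,\rho_k)=\operatorname{Cov}_0(g,\rho_k^V)+O(\ell^3e^{-\mu/4}),$$
where the subscript 0 refers to the uniform law on ground patterns.

Choose $i,j$ attaining the maximum in $\kappa(k)$. Choose a domino along axis $j$, on a face normal to axis $i$, and not adjacent to a ridge site. In a ground pattern every occupied face site has spin $s$, and every occupied outer end of a domino rung has spin $s'$. Hence the vacancy of the chosen domino lies at either end of its rung with equal probability, independently of $g$.

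Exchange the signs of this domino's two rungs. The result is a second design. Its ground patterns are obtained by moving that vacancy to the other rung, with $g$ unchanged. The covariance therefore changes by an amount of modulus
$$\tfrac12|1+e^{ik_i}|\,|1-e^{ik_j}|\operatorname{Var}_0g=2\kappa(k)\operatorname{Var}_0g .$$
Both values of $g$ occur among at most $2^{8M}$ ground patterns, so $\operatorname{Var}_0g\ge2^{-8M}\ge e^{-17\ell^2}$. One of the two designs thus has $|\operatorname{Cov}_0|\ge\kappa(k)e^{-17\ell^2}$, and we use that one. Under the hypotheses of (4) the error term is at most half of this, so
$$|(h,\rho_k)|\ge\gamma:=\tfrac12\kappa(k)e^{-17\ell^2}.$$

*Step 3: the cells add up.* Place at least $(L/8\ell)^3$ translates of $V$ at mutual distance at least $\ell$, and suppose $n$ of them are good. Their functions $h_\alpha$ have norm at most 1. They are orthogonal, since each is a function of the exterior of every other cell. No move changes two of them.

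With suitable phases $z_\alpha$, the function $H=\sum_\alpha z_\alpha h_\alpha$ and the mode $f=\rho_k-\langle\rho_k\rangle$ satisfy
$$(H,f)\ge n\gamma,\qquad\|H\|^2\le n,\qquad\mathcal E(H)\le ne^{-c\mu\ell},\qquad\mathcal E(f)\le CL^3 .$$
By (6),
$$n\gamma^2\le2(f,P_tf)+CL^3t^2e^{-c\mu\ell}.$$
Lemma 2 gives $\overline n\ge L^3e^{-C\ell^3}$, and so
$$F_k(t)\ge\kappa(k)^2e^{-C\ell^3}-Ct^2e^{-c\mu\ell}.$$
At $t=e^{E\mu}$ the last term is at most half the preceding one, because $\ell/E$ is large, $\ell^2/\mu$ is small and $\mu\ge C|\ln\kappa(k)|$. This proves (4). ∎

We now turn to particle motion. With displacements unwrapped across the periodic boundary, let
$$R^2(t)=\langle N\rangle^{-1}\Big\langle\sum_i|r_i(t)-r_i(0)|^2\Big\rangle,\qquad D=\lim_{t\to\infty}\frac{R^2(t)}{6t}.$$

**Theorem 2.** *There is an absolute constant $A$ such that, for all couplings, all $\mu\ge0$, $L\ge C$ and $t>0$,*
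$$R^2(t)/6t\ \ge\ D\ \ge\ c\,e^{-A\mu}.$$

The lower bound therefore holds in either order of the limits $t,L\to\infty$. We prove it by showing that a cavity made by removing a fixed number of particles can travel along a tube, whatever the couplings.

For $w\ge3$ consider the tube $(\mathbb Z/L\mathbb Z)\times\{1,\dots,w\}^2$, and call its cross-sections *layers*. Its *axis* consists of the sites $(z,2,2)$, and its *bays* are the sites $(z,1,2)$ with $z$ even. Put $K=10w^4$. Constants in statements about the tube may depend on $w$.

For an allowed configuration $\eta$, let $N_\eta[a,b]$ count its particles in layers $a,\dots,b$. Call $[a,b]$ *admissible* if $b-a\le L-4$ and $K\le N_\eta[a,b]\le K+2w^2$. Define $\eta^{ab}$ by emptying these layers and then filling the first $N_\eta[a,b]-K$ bays in layers $a+2,\dots,b-2$. Each bay particle gets spin $+1$ if that is allowed, and $-1$ otherwise. The interval has at least $10w^2$ layers, so more than $2w^2+1$ bays are available. Note that
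$$\pi(\eta^{ab})=e^{-K\mu}\pi(\eta).$$

**Lemma 3.** *Let two admissible intervals differ by one end layer, and let the longer one have $\lambda$ layers. Their configurations are joined by at most $C\lambda$ moves. Each configuration on the way has at most $2w^2+1$ particles in these $\lambda$ layers, and differs from $\eta$ at no more than $C$ sites, all in or adjacent to these layers. If both configurations have an occupied bay, the particle on the first bay can be made to end on the first bay without leaving these layers.*

*Proof.* A particle can always enter an empty site that has at most one other occupied neighbor, by choosing its spin. It can therefore travel along the axis of the cavity and enter any free bay. Using a spare bay, we can rearrange the bay particles at will in $C\lambda$ moves.

By reversibility and reflection, it remains to start from $\eta^{ab}$ and carry the particles of layer $b+1$ to free bays. Treat first the interior sites of that layer, then its sides, then its corners. A particle at an interior or side site steps back into layer $b$ and walks through interior sites to the axis. Each site it enters has at most one other occupied neighbor.

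Now let $v$ be an occupied corner, and let $u$ be the corner behind it in layer $b$. The way from $u$ to the axis is open, since the sides of layer $b+1$ are empty. Besides $v$, only two neighbors $p,p'$ of $u$ can be occupied, both outside the tube. The hop from $v$ to $u$ is blocked only if both are occupied and require opposite spins at $u$.

In that case the particle at $v$ requires the same spin at $u$ as one of them, say $p'$. The particle at $p$ can then hop to $u$ and go to a bay. Next the particle at $v$ can leave through $u$. Finally the first particle returns through $u$ to $p$ and resumes its original spin.

There are at most $C$ such trips, each of length at most $C\lambda$. At most one particle is borrowed from outside the tube at a time. The stated properties follow. ∎

To slide the cavity, let $b(a)$ be the least $b$ with $N_\eta[a,b]>K+w^2$, and pass through the intervals
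$$[a,b(a)],\quad[a+1,b(a)],\quad[a+1,b(a)+1],\ \dots,\ [a+1,b(a+1)].\tag{10}$$
If the tube holds at least $K+5w^2$ particles, all these intervals are admissible and have an occupied bay.

Long cavities are rare. Given the rest of the lattice, a $3\times3\times3$ block is empty with probability at most $1/3$, since a particle of either spin can be inserted at its center. Comparison with a binomial variable gives
$$\pi\big(n\text{ given consecutive layers hold at most }K+5w^2\text{ particles}\big)\le Ce^{-cn}.\tag{11}$$

*Proof of Theorem 2.* Tag a particle. The pair $(\sigma,x)$, with $x$ the tagged position, is a reversible chain with stationary law $\pi(\sigma)/\langle N\rangle$. For a move $e$ out of $(\sigma,x)$, write $\pi(e)=\pi(\sigma)$. Let $X(e)$ be the tagged displacement along the first axis, and $\nabla f(e)$ the change in a function $f$. Define
$$2D_1=\min_f\ \langle N\rangle^{-1}\sum_e\pi(e)\,[X(e)+\nabla f(e)]^2.\tag{12}$$

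We recall why $D_1$ is the diffusivity along this axis [10,13]. For the minimizing $f$, the process $Z_t=X_t+f_t-f_0$ is a martingale of variance $2D_1t$. It is orthogonal to $f_0$. Being odd under time reversal, it is also orthogonal to $f_t$. Hence
$$\langle X_t^2\rangle=2D_1t+\langle(f_t-f_0)^2\rangle .$$
The other axes are treated in the same way, so it suffices to bound (12) from below.

Take $w=3$. By (11), with probability at least $1/2$ the configuration $\eta$ has at least $K+45$ particles in the tube. For each such $\eta$, repeat (10) once around the lattice, tagging the particle on the first bay. This gives a closed path with total displacement $L$. Let $I(e)$ be the number of uses of $e$ by this path, summed over $\eta$ with weight $\pi(\eta)$. Then for every $f$,
$$\sum_eI(e)\,[X(e)+\nabla f(e)]\ge L/2 .\tag{13}$$

For $x$ in the tube, let $\Lambda(\sigma,x)$ be the greatest number of consecutive layers that include $x$ and hold at most 19 particles of $\sigma$. Suppose the path of $\eta$ visits $(\sigma,x)$. By Lemma 3, the longer interval of the current step contains $x$ and has at most $\Lambda$ layers. There are at most $\Lambda^2$ such intervals, and each allows at most $(C\Lambda)^C$ configurations $\eta$. An interval occurs in at most two steps of a path, each with at most $C\Lambda$ moves. Thus
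$$\sum_{e\text{ out of }(\sigma,x)}I(e)\le C\Lambda^Ce^{K\mu}\pi(\sigma).$$

By (11), every moment of $\Lambda$ is bounded uniformly. Therefore $\sum_eI(e)^2/\pi(e)\le CLe^{2K\mu}$. By (13) and Cauchy–Schwarz, the moves with $x$ in the tube contribute at least $cLe^{-2K\mu}$ to the sum in (12). There are $\lfloor L/3\rfloor^2$ disjoint tubes and $\langle N\rangle\le L^3$. The theorem follows with $A=2K$. ∎

The slow fluctuations of Theorem 1 could, a priori, reflect only conserved quantities or permanently blocked states. The moving cavity shows that those in (3) do relax.

**Theorem 3.** *For each $E\ge1$ there is $E'>E$ such that, for all sufficiently large $\mu$ and then all sufficiently large $L$,*
$$Q(e^{E\mu})-Q(e^{E'\mu})\ge e^{-CE^{3/2}}.$$

*Proof.* Take $\ell$, a good cell and $f$ as in the proof of (3). Use a tube of width $w=3\ell$ whose layers $1,\dots,w$ form $V$. Constants $C_\ell$ depend only on $\ell$. All limits below are as $\mu\to\infty$, uniformly over couplings for which the cell is good and over $L\ge4Y$, where $Y$ is defined next.

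Call an exterior configuration $\omega$ *regular* if layers $-Y,\dots,0$ contain $2K+1$ consecutive empty layers, and layers $w+1,\dots,Y$ hold more than $K+5w^2$ particles. Given everything else, a stretch of $2K+1$ layers is empty with probability at least $(3e^\mu)^{-(2K+1)w^2}$. By this bound and (11), we can take $Y=\lceil e^{C_\ell\mu}\rceil$ so that $\omega$ is regular with probability tending to one.

Let $\zeta,\zeta'$ be ground patterns with the same $s'$, and let $\omega$ be regular and compatible with them. Form $\eta$ from the configuration $\zeta\omega$ by adding $K$ isolated particles on the axis of the empty stretch $[a,b]$. Then $\eta^{ab}=\zeta\omega$. Extend $b$ to $b(a)$ one layer at a time, and then use (10) until $a=1$. The final cavity contains $V$, because $K>|V|$, and $b(1)\le Y$.

The patterns $\zeta$ and $\zeta'$ have equally many particles. So the same procedure started from $\zeta'\omega$ ends in the same configuration. We have thus joined $\zeta\omega$ to $\zeta'\omega$ by at most $C_\ell Y^2$ moves, through configurations of equal weight. Each differs from $\zeta\omega$ at no more than $C_\ell$ sites of a fixed set of $C_\ell Y$ sites. A given move is therefore used by at most $Y^{C_\ell}$ exteriors. Cauchy–Schwarz along the paths gives, for any $\psi$,
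$$\sum_{\omega\text{ regular}}\pi(\zeta\omega)\,|\psi(\zeta\omega)-\psi(\zeta'\omega)|^2\le e^{C_\ell\mu}\,\mathcal E(\psi).\tag{14}$$

Take $\psi=P_Tf$ with $T=e^{E'\mu}$. Then $|\psi|\le C_\ell$, and $\mathcal E(\psi)\le\|f\|^2/T$ by the spectral theorem. For $E'$ large enough, the right side of (14) tends to zero.

When $\sigma$ has a ground pattern in $V$, obtain $\hat\sigma$ by replacing it with an independent uniform ground pattern with the same $s'$. Otherwise put $\hat\sigma=\sigma$. By (14), $\langle|\psi(\sigma)-\psi(\hat\sigma)|\rangle\to0$. Conditionally on $m=0$, the variable $g(\sigma)$ is independent of $\hat\sigma$, because its law given $\omega$ and $s'$ is always the same. Since $\pi(m=0)\to1$ and $\langle\psi\rangle=0$, it follows that $(g,P_Tf)\to0$.

With (8), this gives $(g,(P_t-P_T)f)\ge\frac14e^{-110\ell^2}$ for $t=e^{E\mu}$ and large $\mu$. Since $0\le P_t-P_T\le1$, Cauchy–Schwarz gives $(f,(P_t-P_T)f)\ge e^{-C\ell^2}$. We finish as in the proof of (3), with $P_t-P_T$ in place of $P_t$. ∎

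Iterating Theorem 3 gives infinitely many disjoint windows of $\mu^{-1}\ln t$, over each of which $Q$ drops by an amount that stays positive as $\mu\to\infty$. A monotone master curve in $t/\tau(\mu)$ can account for only one such window. So no finite sum of master curves describes $Q$ uniformly in this limit, in line with the failure of time–temperature superposition seen in [5].

We can now compare diffusion with relaxation. Put $\Phi_k=F_k(t)/F_k(0)$ and $\Phi_Q=Q(t)/Q(0)$. For a set $W$ of wavevectors of positive volume, however small, put $\Phi_W=\int_WF_k(t)\,dk\big/\int_WF_k(0)\,dk$. At each $\mu$ let $L\to\infty$ along any sequence on which the correlator in question converges. Such sequences exist by monotonicity. Define
$$\bar\tau=\int_0^\infty\Phi(t)\,dt,\qquad\tau(\theta)=\inf\{t:\Phi(t)\le\theta\},$$
allowing the value $+\infty$. The first is the kind of time that enters the Maxwell relation for the viscosity. The second is the kind used in [5]. Omitting the subtraction of the mean density profile, as in [5], only increases $\Phi$, so the bounds below cover that convention too.

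**Theorem 4.** *The following hold for all sufficiently large $\mu$.*

*(i) For each fixed $k\ne0,(\pi,\pi,\pi)$, we have $\bar\tau_k\ge e^{c\mu^{3/2}}$. Also $\bar\tau_Q\ge e^{c\mu^3}$. For either time and every $\xi>0$,*
$$D\,\bar\tau^{\,\xi}\to\infty\qquad(\mu\to\infty).$$

*(ii) For each fixed $W$ and each sufficiently small fixed $\theta>0$,*
$$\tau_W(\theta)\ge e^{c|\ln\theta|^{1/3}\mu},\qquad\tau_Q(\theta)\ge e^{c|\ln\theta|^{2/3}\mu}.$$
*Hence $D\,\tau_W(\theta)^\xi\to\infty$ whenever $\xi>C|\ln\theta|^{-1/3}$, and $D\,\tau_Q(\theta)^\xi\to\infty$ whenever $\xi>C|\ln\theta|^{-2/3}$.*

*Proof.* By monotonicity, $\bar\tau\ge t\,\Phi(t)$ for all $t$. In (3) take $E$ to be a small constant times $\mu^2$. Then $\bar\tau_Q\ge e^{E\mu-CE^{3/2}}\ge e^{c\mu^3}$.

For $\bar\tau_k$, pass to a subsequence of sizes on which $F_k(0)$ converges, possibly to $+\infty$. In (4) take $E$ to be a small constant times $\sqrt\mu$. This gives $\bar\tau_k\ge e^{c\mu^{3/2}}/F_k(0)$. On the other hand $\mathcal E(\rho_k)\le CL^3$ implies $F_k(0)-F_k(t)\le Ct$, so $\bar\tau_k\ge cF_k(0)$. The larger of the two bounds is at least $e^{c\mu^{3/2}}$ with a new $c$.

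For (ii), restrict the numerator of $\Phi_W$ to a subset of positive volume on which $\kappa$ is bounded away from zero. The denominator is at most $(2\pi)^3/4$. So (4) gives $\Phi_W(e^{E\mu})\ge c_We^{-CE^3}$, with $c_W>0$ depending only on $W$. For small $\theta$ this exceeds $\theta$ at $E=c|\ln\theta|^{1/3}$. The bound for $Q$ follows from (3) in the same way. All statements about $D$ follow from Theorem 2. ∎

The exponent $\xi\approx0.3$ of [5] therefore cannot be an asymptotic property of the model that is independent of how $\tau$ is measured. Our results do not contradict the simulations themselves. The constants are far from optimal, and we do not show that the particular threshold $\theta=1/10$ is small enough. We also give no upper bound on the mean times. The freedom to choose a spin during a hop is needed for Theorems 2 and 3, but not for Theorem 1.

In conclusion, we have proved that diffusion and density relaxation decouple in the three-dimensional frustrated lattice gas, with no assumption about the spin glass phase. A cavity of bounded cost carries particles over any distance, whereas the density relaxes over barriers of every height. The mean relaxation time consequently outgrows every power of $1/D$.

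---

[1] G. Tarjus and D. Kivelson, J. Chem. Phys. **103**, 3071 (1995); M. D. Ediger, Annu. Rev. Phys. Chem. **51**, 99 (2000).

[2] Y. Jung, J. P. Garrahan and D. Chandler, Phys. Rev. E **69**, 061205 (2004).

[3] O. Blondel and C. Toninelli, arXiv:1307.1651; O. Blondel, arXiv:1306.6500.

[4] M. Nicodemi and A. Coniglio, J. Phys. A **30**, L187 (1997).

[5] M. Nicodemi and A. Coniglio, Phys. Rev. E **57**, R39 (1998), arXiv:cond-mat/9706282.

[6] A. Fierro, A. de Candia and A. Coniglio, Phys. Rev. E **62**, 7715 (2000).

[7] A. de Candia and A. Coniglio, Phys. Rev. E **65**, 016132 (2001).

[8] M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).

[9] D. Dhar, M. Randeria and J. P. Sethna, Europhys. Lett. **5**, 485 (1988); K. S. Alexander, F. Cesi, L. Chayes, C. Maes and F. Martinelli, J. Stat. Phys. **92**, 337 (1998).

[10] H. Spohn, J. Stat. Phys. **59**, 1227 (1990).

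[11] L. Bertini and C. Toninelli, arXiv:cond-mat/0304694; C. Toninelli and G. Biroli, arXiv:cond-mat/0402314; A. Shapira, arXiv:2301.13559.

[12] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).

[13] A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).
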